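\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spf}{sf}
\DeclareMathOperator{\Wind}{Wind}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
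\newcommand{\TT}{\mathcal{T}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\rt}{\mathsf{a}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Multipole moments and corner Toeplitz operators]{Multipole moments of insulators and indices of corner Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine what the many-body multipole operator measures in an insulator on a finite torus, assuming that the flattened Hamiltonian is gapped on the boundary away from the corners.
For class AIII systems of any dimension, with or without disorder, we prove that the multipole chiral number is the Fredholm index of a corner Toeplitz operator of the flattened Hamiltonian.
The multipole moment is one half of this index modulo one, and it keeps this value under weak symmetric interactions.
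For two-dimensional (2-D) periodic systems without any symmetry, we compute the asymptotics of the quadrupole operator, including the constant term of its phase.
Examples show that the multipole chiral number and the corner invariant of the original Hamiltonian take arbitrary values independently of each other.
We give a signature formula on the torus that does compute the latter.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A higher-order topological insulator is gapped in the bulk and along its faces, and carries protected states at its corners.
In mathematics, these states are counted by Fredholm indices of Toeplitz operators on corners.
In physics, they are often detected by multipole moments, which are evaluated on a finite torus and therefore in a geometry with no corner at all.
The purpose of this paper is to establish the precise relation between these two descriptions.

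Index theory on the quarter-plane goes back to Douglas--Howe \cite{DH71} and Coburn--Douglas--Singer \cite{CDS72}, and was extended to other angles by Park \cite{Pa90} and Jiang \cite{Ji95}.
Hayashi applied it to Hamiltonians that are gapped on two edges, and obtained integer-valued corner invariants for 3-D class A and 2-D class AIII systems with convex or concave corners \cite{Ha18,Ha19}.
As noted in \cite{Ha19}, it is not easy to compute these integers from the bulk Hamiltonian.
For rational symbols on the quarter-plane, Hayashi later gave a formula based on matrix factorization \cite{Ha23}.
A general $C^*$-algebraic framework that includes crystalline symmetries is due to Ojito--Prodan--Stoiber \cite{OPS24}.

The physical theory started from the quadrupole insulator of Benalcazar--Bernevig--Hughes (BBH) \cite{BBH17}.
By analogy with Resta's formula for the polarization \cite{Re98}, Kang--Shiozaki--Cho \cite{KSC19} and Wheeler--Wagner--Hughes \cite{WWH19} proposed to define the multipole moment as the phase of the ground state expectation value
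\begin{equation}\label{intro}
Z_L=\Bigl\langle \exp\Bigl(2\pi i\sum_x \frac{x_1\cdots x_d}{L^d}\,(n_x-\nu)\Bigr)\Bigr\rangle
\end{equation}
on a torus of side $L$.
Here $n_x$ is the number of particles at $x$ and $\nu$ is the filling.
The meaning of this quantity has been disputed.
For $d\geq2$, the exponential is discontinuous across the seams of the torus, and Ono--Trifunovic--Watanabe showed by examples that the phase need not be a well-defined bulk quantity \cite{OTW19}; see \cite{TO23} for a modified operator.
Chiral symmetry forces $Z_L$ to be real, and its sign has become a standard numerical test for disordered corner phases \cite{LFH20,YLDX21}.
Benalcazar--Cerjan refined this sign to an integer, the \emph{multipole chiral number}, and proposed that it counts corner states \cite{BC22}.
On the other hand, Tao--Wang--Xu found models in which the quadrupole moment follows the corner modes of the entanglement spectrum and not those of the energy spectrum \cite{TWX23}.
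Li et al.\ related corner states to Bott indices of samples with open boundaries, and found patterns that the multipole chiral number misses \cite{Li24}.
To our knowledge, there has been no general theorem that identifies the value of (\ref{intro}) or of the multipole chiral number for $d\geq 2$.

We first study the quantized case, in every dimension and without translation invariance inside the sample.
Let $H^\flat=\sgn H$ be the flattened Hamiltonian, and assume that it satisfies the spectral gap condition of \cite{Ha19} or its higher-dimensional analogue.
We prove that, for all large $L$, the multipole chiral number is equal to the corner invariant of $H^\flat$, and that the sign of $Z_L$ is the parity of this invariant (Theorem~\ref{main}).
This follows from a signature formula on the torus, which applies equally to the original Hamiltonian $H$ (Theorem~\ref{signature}).
For a loop of class A systems, the winding number of $Z_L$ is the spectral flow at the corner (Theorem~\ref{loop}).
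The statements about $Z_L$ remain true for weakly interacting fermions, with a bound on the interaction that is independent of $L$ (Theorem~\ref{interacting}).

We next drop all symmetries and consider 2-D periodic systems.
We show that $|Z_L|$ decays exponentially in $L$, at a rate given by the entanglement min-entropy.
Its phase is nevertheless meaningful.
Up to an error that tends to zero, it is the classical quadrupole moment of the ground state of $H^\flat$ on an \emph{open} square (Theorem~\ref{asymptotics}).
It therefore consists of a corner charge, two edge dipole moments, and a term linear in $L$ that comes from charged edges (Corollary~\ref{threeterms}).
In particular, the phase need not converge.
Under inversion symmetry it converges to the corner charge.

The passage to $H^\flat$ cannot be avoided: the corner invariants of $H$ and $H^\flat$ can be any two integers (Proposition~\ref{independent}).
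They do agree for the product Hamiltonians of \cite{Ha19}, which include the BBH model (Proposition~\ref{product}).

Our starting point is that a Cayley transform turns the multipole operator into the potential $-\cot(\pi x_1\cdots x_d/L^d)$.
This potential is very large on one side of each seam, so it cuts the torus open and creates a corner.
The resulting matrix is a spectral localizer in the sense of Loring--Schulz-Baldes \cite{LS17}, and we also use the determinant loop of Exel--Loring \cite{EL91}.
The expansion in Sect.~4 is in the spirit of the Szeg\H{o}--Widom theorem \cite{Wi76}, and Sect.~5 relies on known fermionic cluster estimates.
We assume true spectral gaps throughout; mobility gaps and strong interactions are not treated.

The plan of the paper is as follows.
In Sect.~2, we fix the setting and prove a uniform invertibility estimate.
In Sect.~3, we derive the index formulas.
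In Sect.~4, we compute the asymptotics of the quadrupole operator.
In Sect.~5, we add interactions.
In Sect.~6, we discuss examples.

\section{Corner Hamiltonians and the multipole operator}
In this section, we express $Z_L$ as the determinant of a matrix and show that the inverse of this matrix is bounded independently of $L$.

\subsection{Setup}
For $Y\subset\Z^d$, let $\HH_Y=l^2(Y;\C^N)$.
We write $\chi_Y$ for the projection onto $\HH_Y$ and $A_Y$ for the compression of an operator $A$ to $\HH_Y$.
We use the $l^1$-norm on $\Z^d$.
An operator is called \emph{local} if its matrix elements satisfy $\|A(x,x')\|\leq Ce^{-\kappa|x-x'|}$.
Let $A$ and $A'$ be local operators on $\HH_Y$ and $\HH_{Y'}$, extended by zero, and let $S$ contain the symmetric difference of $Y$ and $Y'$.
We say that they \emph{agree away from $S$} if
\[
\|A(x,x')-A'(x,x')\|\leq Ce^{-\kappa(|x-x'|+\dist(x,S))}.
\]
All constants, including those in $O(\cdot)$ and the threshold in ``for large $L$'', depend only on $d$, $N$ and the constants in the hypotheses.
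They never depend on $L$.
We use two standard facts, which follow from the Schur test, the Combes--Thomas estimate \cite{CT73} and the resolvent identity.
\begin{itemize}
\item If $A$ is local and $f$ is a function with Lipschitz constant $\delta$, then $\|[A,f]\|=O(\delta)$.
\item If $A$ is local and $\|A^{-1}\|=O(1)$, then $A^{-1}$ is local, and so is $\sgn A$ when $A=A^*$. If two such operators agree away from $S$, then so do their inverses and their signs.
\end{itemize}
They also hold on a torus with its own distance.

For a positive integer $L$, we set
\[
\Lambda=\{1,\dots,L\}^d,\qquad X=\{x\mid x_i\leq L \text{ for all } i\},\qquad X_j=\{x\mid x_i\leq L\text{ for all } i\neq j\}.
\]
The set $X$ is a convex corner with vertex $(L,\dots,L)$.
For $d=2$, the sets $X_1$ and $X_2$ are the two half-planes whose intersection is $X$.

A \emph{bulk Hamiltonian of period $L$} is a local self-adjoint operator $H$ on $\HH_{\Z^d}$ that commutes with translations by $L\Z^d$ and satisfies $\|H^{-1}\|\leq\gamma^{-1}$.
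Nothing more is assumed inside a period, so disordered samples are included.
The Hamiltonian on the torus is the operator $H_L$ on $\HH_\Lambda$ given by
\[
H_L(x,x')=\sum_{n\in\Z^d}H(x,x'+Ln).
\]
This is the Floquet fibre of $H$ at zero, so $H\mapsto H_L$ commutes with the functional calculus.
We put $H^\flat=\sgn H$, $P=(1-H^\flat)/2$ and $F=2P-1=-H^\flat$.
These operators are local.

\medskip\noindent
{\bf Assumption (Spectral gap condition)}
An operator $K$ satisfies the \emph{spectral gap condition} if $K_{X_j}$ is invertible and $\|(K_{X_j})^{-1}\|\leq\gamma^{-1}$ for $j=1,\dots,d$.
We impose it on $K=H$ or on $K=H^\flat$, as stated in each result.
\medskip

For $d=2$, this is the condition of \cite{Ha19} for a right-angled corner.
For $K=H^\flat$, it says that the correlation matrices $P_{X_j}$ have a gap at $1/2$, that is, that the entanglement spectrum is gapped \cite{Pe03}.

We define functions on $X$ by
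\[
g(x)=\prod_{i=1}^d\frac{\max(x_i,0)}{L},\qquad Q=e^{2\pi ig},\qquad \cc=\cos\pi g,\qquad \sn=\sin\pi g,\qquad \rt=\sqrt{\sn}.
\]
The function $g$ takes values in $[0,1]$, vanishes outside $\Lambda$ and has Lipschitz constant $1/L$.
Thus $\cc$ and $\rt$ have Lipschitz constants $O(L^{-1/2})$.

Let $\Omega$ be the Slater determinant that fills the range of $P_L$, and let $\nu=L^{-d}\Tr P_L$.
The \emph{multipole operator} is $\hat Q=\exp(2\pi i\sum_{x\in\Lambda}g(x)(n_x-\nu))$, and $Z_L=\langle\Omega,\hat Q\Omega\rangle$.
For an operator $B$, we put
\[
W(B)=\cc+i\rt B\rt .
\]
We have $\rt(\cc+iB\sn)=W(B)\rt$.
Hence $\det(\cc+iB\sn)=\det W(B)$ on $\HH_\Lambda$, first when $\rt$ is invertible and then by continuity.
Since $1+P_L(Q-1)=(\cc+iF_L\sn)e^{i\pi g}$, we obtain
\begin{equation}\label{Z}
Z_L=e^{-2\pi i\nu\sum g}\det\bigl(1+P_L(Q-1)\bigr)=e^{2\pi i(N/2-\nu)\sum g}\det W(F_L).
\end{equation}

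\subsection{A uniform invertibility estimate}
The first lemma says that the factor $\rt$ cuts the torus open.

\begin{lemma}\label{seam}
Let $K$ be local and of period $L$.
Then $\|\rt(K_L-K_\Lambda)\rt\|=O(L^{-1/2})$.
If $d=2$, the Hilbert--Schmidt norm of this operator is $O(1)$.
\end{lemma}
\begin{proof}
Let $x,x'\in\Lambda$, $n\neq0$ and $r=|x-x'-Ln|$.
If $n_i>0$ for some $i$, then $r\geq x_i'\geq Lg(x')$.
If $n_i<0$ for some $i$, then $r\geq x_i\geq Lg(x)$.
In both cases $\rt(x)\rt(x')\leq(\pi r/L)^{1/2}$, and the Schur test gives the first claim.
Also $r\geq\dist(x,\Z^d\setminus\Lambda)$, so for $d=2$ the squared matrix elements sum to $O(L\cdot L^{-1})$.
\end{proof}

In class AIII, a chiral symmetry is a self-adjoint unitary $\Pi$ on $\C^N$ of trace zero, acting at each site.
For $\tau\in[0,1]$, we put $\rt_\tau=(1-\tau)\rt+\tau$ and $\cc_\tau=(1-\tau)\cc-\tau$.

\begin{lemma}\label{invert}
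Consider one of the following two situations.
\begin{enumerate}
\item $B$ is a local self-adjoint operator on $\HH_\Lambda$ or $\HH_X$. For each $j$, it agrees away from $X_j\setminus\Lambda$ with an operator $B_j$ on $\HH_{X_j}$ such that $\|B_j^{-1}\|\leq\gamma^{-1}$. We put $b=\rt_\tau$ and $m=\cc$.
\item $B=K_X$, where $K$ is local, self-adjoint and satisfies the spectral gap condition. We put $b=1$ and $m=\cc_\tau$.
\end{enumerate}
For large $L$, the operator $m+ibBb$ has an inverse of norm $O(1)$.
If $B$ anti-commutes with $\Pi$, the same holds for $bBb-m\Pi$.
In situation (2), $B$ has no essential spectrum in $(-\gamma/2d,\gamma/2d)$.
\end{lemma}
\begin{proof}
Let $U=\{1/4\leq g\leq3/4\}$ in (1).
In (2), let $U=\{g\leq3/4\}$ and $B_j=K_{X_j}$.
If $g(x)\leq3/4$, then $x_j\leq(1-\frac1{4d})L$ for some $j$.
We can therefore choose functions $0\leq\xi_j\leq1$ with Lipschitz constants $O(1/L)$ such that $\sum_j\xi_j=1$ on $U$ and $\xi_j(x)=0$ for $x_j>(1-\frac1{8d})L$.

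Let $\varphi$ be supported in $U$.
The support of $\xi_j\varphi$ is at distance at least $L/8d$ from $X_j\setminus\Lambda$ in (1), and from $X_j\setminus X$ in (2).
Hence
\[
\gamma\|\xi_j\varphi\|\leq\|B_j\xi_j\varphi\|\leq\|B\varphi\|+O(L^{-1})\|\varphi\|.
\]
Summing over $j$, we obtain for large $L$
\begin{equation}\label{below}
\|B\varphi\|\geq\frac{\gamma}{2d}\|\varphi\|\qquad\text{if $\varphi$ is supported in $U$.}
\end{equation}
In (2), the set $X\setminus U$ is finite, and the last claim follows.

Where $|m|\leq1/2$, we have $1/3\leq g\leq2/3$ in (1) and $g\leq2/3$ in (2).
So there is a function $0\leq\zeta\leq1$, supported in $U$ and with Lipschitz constant $O(1/L)$, that equals $1$ where $|m|\leq1/2$.
Note that $b\geq1/2$ on $U$.
Let $A$ be either of the two operators in the statement.
The cross terms in $A^*A$ are commutators of $bBb$ with $m$, so
\[
A^*A=(bBb)^2+m^2+O(L^{-1/2}).
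\]
For any unit vector $\varphi$, we have $\|m\varphi\|\geq\frac12\|(1-\zeta)\varphi\|$, and (\ref{below}) gives
\[
\|bBb\varphi\|\geq\|\zeta bBb\varphi\|\geq\|B\zeta b^2\varphi\|-O(L^{-1/2})\geq\frac{\gamma}{8d}\|\zeta\varphi\|-O(L^{-1/2}).
\]
Thus $A$ is uniformly bounded below for large $L$.
The same argument applies to $A^*$.
\end{proof}

\begin{proposition}\label{bounded}
Let $B=F_L$, where $H^\flat$ satisfies the spectral gap condition, or let $B$ be a uniformly bounded operator on $\HH_\Lambda$ as in Lemma~\ref{invert} (1).
For large $L$, the operators $W(B)$ and $\cc+iB\sn$ have inverses of norm $O(1)$, and
\[
G:=\sn(\cc+iB\sn)^{-1}=\rt W(B)^{-1}\rt .
\]
In particular, $Z_L\neq0$.
\end{proposition}
\begin{proof}
The claim for $W(B)$ follows from Lemmas~\ref{seam} and \ref{invert}.
Then $A=\cc+iB\sn$ is invertible, because it has the same determinant.
The relation $\rt A=W(B)\rt$ gives the formula for $G$.
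Finally, $\cc A^{-1}=1-iBG$, so $A^{-1}=\cc(1-iBG)+\sn G$ is bounded.
\end{proof}

\begin{remark}
For translation-invariant $H$, the spectral gap condition for $H^\flat$ is also necessary for this bound.
If it fails, $F_{X_j}$ has finitely supported approximate null vectors for some $j$.
Translating them to $x_j\approx L/2$, where $\cc\to0$ and $\rt\to1$, we see that the smallest singular value of $W(F_L)$ tends to zero.
\end{remark}

\section{Index formulas on a finite torus}
In this section, $d$ is arbitrary.
We use the spectral flow $\spf$ of self-adjoint Fredholm operators and its homotopy invariance \cite{Ph96}.
We write $\spf(A,A')$ for the spectral flow along the segment from $A$ to $A'$, and $\sign$ for the signature of a Hermitian matrix.

\subsection{Class AIII systems}
Assume that $H$ anti-commutes with $\Pi$.
In the grading given by $\Pi$, we write
\[
H=\begin{pmatrix}0&h^*\\h&0\end{pmatrix},\qquad H^\flat=\begin{pmatrix}0&u^*\\u&0\end{pmatrix},
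\]
where $u$ is unitary.
If $H$ satisfies the spectral gap condition and $L$ is large, $H_X$ is Fredholm by Lemma~\ref{invert}.
Following \cite{Ha19}, its \emph{numerical corner invariant} is
\[
\I(H)=\ind(h_X)=\sign\bigl(\Pi|_{\Ker H_X}\bigr).
\]

\begin{definition}
We put $\LL(H)=\rt H_L\rt-\cc\,\Pi$.
When $-1$ is not an eigenvalue of $u_L^*Qu_LQ^*$, the \emph{multipole chiral number} is
\[
\NN_L(H)=\frac1{2\pi i}\Tr\log\bigl(u_L^*Qu_LQ^*\bigr),
\]
with the principal branch of the logarithm.
\end{definition}

Up to an overall sign convention, $\NN_L$ is the invariant of \cite{BC22}, where $u_L$ is expressed through the singular value decomposition of $h_L$.

\begin{theorem}\label{signature}
Let $H$ be a class AIII bulk Hamiltonian of period $L$ that satisfies the spectral gap condition.
For large $L$, the matrix $\LL(H)$ is invertible and
\[
\tfrac12\sign\LL(H)=\I(H).
\]
\end{theorem}
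\begin{proof}
By Lemmas~\ref{seam} and \ref{invert} (1), we can deform $\LL(H)$ through invertible matrices, first to $\rt H_\Lambda\rt-\cc\Pi$ and then to $H_\Lambda-\cc\Pi$.
The matrices $\tau H_\Lambda-\Pi$ are invertible for all $\tau$, so $H_\Lambda-\Pi$ has signature zero.
Hence
\[
\tfrac12\sign\LL(H)=\spf(H_\Lambda-\Pi,\;H_\Lambda-\cc\Pi).
\]
For $\sigma\in[0,1]$, consider the operator
\begin{equation}\label{glue}
H^\sigma=\sigma H_X+(1-\sigma)(H_\Lambda\oplus H_{X\setminus\Lambda})
\end{equation}
on $\HH_X$.
The operator $H^\sigma-\Pi$ is invertible because $H^\sigma$ anti-commutes with $\Pi$.
The operator $H^\sigma-\cc\Pi$ is invertible by Lemma~\ref{invert} (1).
Their difference has finite rank, since $\cc=1$ outside $\Lambda$.
So the spectral flow between them does not depend on $\sigma$, and
\[
\tfrac12\sign\LL(H)=\spf(H_X-\Pi,\;H_X-\cc\Pi).
\]

Now let $m$ range over the convex combinations of the functions $1$, $\cc$ and $-1$.
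Each $H_X-m\Pi$ is a finite-rank perturbation of $H_X-\mu\Pi$ for a constant $\mu$, and is therefore Fredholm.
On the segment from $\cc$ to $-1$, it is invertible by Lemma~\ref{invert} (2).
The spectral flow above is thus equal to $\spf(H_X-\Pi,H_X+\Pi)$.
The operator $H_X+\mu\Pi$ acts as $\mu\Pi$ on $\Ker H_X$, and is invertible on the orthogonal complement for every real $\mu$.
Hence this spectral flow is $\I(H)$.
\end{proof}

The next lemma is an exact identity of linear algebra.

\begin{lemma}\label{cayley}
If $\LL(H^\flat)$ is invertible, then $\NN_L(H)$ is defined and equals $\frac12\sign\LL(H^\flat)$.
\end{lemma}
\begin{proof}
Suppose first that $g$ is replaced by a function with $0<g<1$.
On the space where $u_L$ acts, of dimension $n$ say, put $K=-\cot\pi g$, $K'=u_L^*Ku_L$ and $Q'=u_L^*Qu_L$.
Then $Q=-(1+iK)(1-iK)^{-1}$, and similarly for $Q'$.
Dividing by $\rt$ on both sides and conjugating by $1\oplus u_L$, we see that $\LL(H^\flat)$ is congruent to $M(0)$, where
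\[
M(\lambda)=\begin{pmatrix}K-i\lambda&\sqrt{1-\lambda^2}\\ \sqrt{1-\lambda^2}&-K'-i\lambda\end{pmatrix},\qquad0\leq\lambda\leq1.
\]
With $\lambda=1-2t$, direct multiplication gives
\begin{equation}\label{detM}
\begin{split}
\det M(\lambda)&=(-1)^n\det\bigl(1+KK'+i\lambda(K-K')\bigr)\\
&=\det(1-iK)\det\bigl((1-t)Q+tQ'\bigr)\det(1-iK').
\end{split}
\end{equation}
Since $|1-iK|=1/\sn$, the case $\lambda=0$ yields
\begin{equation}\label{absdet}
|\det\LL(H^\flat)|=\bigl|\det\tfrac12(Q+Q')\bigr|.
\end{equation}
So $-1$ is not an eigenvalue of $Q'Q^*$.

We compute the change of $\arg\det M(\lambda)$ from $\lambda=0$ to $\lambda=1$ in two ways.
For $\lambda>0$, the eigenvalues of $M(\lambda)$ lie in the open lower half-plane, and we take their arguments in $[-\pi,0]$.
At $\lambda=0$, these arguments sum to $-\pi(n-\frac12\sign M(0))$.
At $\lambda=1$, they sum to $-\pi n$, because $K$ and $K'$ have the same eigenvalues.
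The change is therefore $-\frac\pi2\sign M(0)$.
On the other hand, let $e^{i\theta_k}$ with $|\theta_k|<\pi$ be the eigenvalues of $Q'Q^*$.
As $t$ goes from $1/2$ to $0$, the argument of $1-t+te^{i\theta_k}$ changes by $-\theta_k/2$.
By (\ref{detM}), the change is $-\pi\NN_L(H)$, as required.

For the actual function $g$, we apply this to $(1-2\epsilon)g+\epsilon$ and let $\epsilon\to0$.
The identity (\ref{absdet}) passes to the limit, so both integers are constant for small $\epsilon\geq0$.
\end{proof}

We can now prove our main result on class AIII systems.

\begin{theorem}\label{main}
Let $H$ be a class AIII bulk Hamiltonian of period $L$ in any dimension, and assume that $H^\flat$ satisfies the spectral gap condition.
For large $L$, the multipole chiral number is defined, $Z_L\neq 0$, and
\[
\NN_L(H)=\I(H^\flat),\qquad \frac{Z_L}{|Z_L|}=(-1)^{\I(H^\flat)}.
\]
\end{theorem}
\begin{proof}
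The first formula follows from Lemma~\ref{cayley} and Theorem~\ref{signature} applied to $H^\flat$.
The range of $P_L$ consists of the vectors $(\varphi,-u_L\varphi)$, and $\nu=N/2$.
Hence the compression of $Q$ to this range is unitarily equivalent to $\frac12(Q+Q')$, and
\[
Z_L=\det\tfrac12(1+Q'Q^*)=\prod_ke^{i\theta_k/2}\cos(\theta_k/2)=e^{i\pi\NN_L(H)}|Z_L|.\qedhere
\]
\end{proof}

\subsection{Loops of class A systems}
We now assume no symmetry and consider a norm-continuous loop $\{H(\theta)\}_{\theta\in\T}$ of bulk Hamiltonians of period $L$, with uniform constants.
For $d=2$, we may regard $\theta$ as the momentum along the hinge of a 3-D system.
The spectral flow of the corner Hamiltonians is then the numerical corner invariant of \cite{Ha18,Ha19}.

\begin{theorem}\label{loop}
Assume that every $H^\flat(\theta)$ satisfies the spectral gap condition.
For large $L$, we have
\[
\Wind\{Z_L(\theta)\}_{\theta\in\T}=\spf\{H^\flat_X(\theta)\}_{\theta\in\T}.
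\]
\end{theorem}
\begin{proof}
By (\ref{Z}) and Lemmas~\ref{seam} and \ref{invert} (1), the loop $Z_L$ has the same winding number as $\det(\cc+iF_\Lambda)$.
The loop $\det(1+iF_\Lambda)$ is contractible, as we see by scaling $F$ to zero.
Define $F^\sigma$ as in (\ref{glue}).
The operators $(\cc+iF^\sigma)(1+iF^\sigma)^{-1}$ are invertible finite-rank perturbations of the identity.
So we may compute the winding number from their Fredholm determinant at $\sigma=1$.

Let $0\leq\rho\leq1$ be a continuous function with $\rho(0)=1$ and support in $(-\gamma/2d,\gamma/2d)$.
By (\ref{below}), the rank of $\rho(F_X)$ is at most $NL^d$.
By Lemma~\ref{invert} (2), the operators
\[
(\cc_\tau+iF_X)\bigl(1-2\tau+2\tau\rho(F_X)+iF_X\bigr)^{-1},\qquad0\leq\tau\leq1,
\]
are again invertible perturbations of the identity of bounded rank.
At $\tau=1$, we obtain $f(F_X)$, where $f(b)=(-1+ib)/(-1+2\rho(b)+ib)$.
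The function $f$ equals $1$ outside the support of $\rho$ and has winding number $-1$.
Hence the winding number of $\det f(F_X(\theta))$ is $-\spf\{F_X(\theta)\}=\spf\{H^\flat_X(\theta)\}$.
\end{proof}

\section{The quadrupole moment of 2-D class A systems}
In this section, $d=2$ and $H$ is invariant under all translations.
We assume no other symmetry, and we assume that $H^\flat$ satisfies the spectral gap condition.
Here the constants may depend on $H$ and on the number $\mu$ chosen below.

\subsection{Edge data and the asymptotic formula}
Fix $j\in\{1,2\}$, write $\tx=x_j$, and cut $\Z^2$ into the half-planes $\tx\leq0$ and $\tx\geq1$.
Accordingly, we write
\[
F=\begin{pmatrix}F_-&F_o\\F_o^*&F_+\end{pmatrix},
\]
suppressing the index $j$.
The equation $F^2=1$ gives
\begin{equation}\label{blocks}
F_-^2=1-F_oF_o^*,\qquad F_+^2=1-F_o^*F_o,\qquad F_-F_o=-F_oF_+ .
\end{equation}
Thus $F_+$ has the same gap $(-\gamma,\gamma)$ as $F_-$.
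The matrix elements of
\[
D_\pm=\sgn F_\pm-F_\pm
\]
decay exponentially with the distance from the cut.
For an operator that commutes with translations along the cut, let $\TT$ be the sum of $\tr A(x,x)$ over one row perpendicular to the cut.
This trace per unit length is cyclic on products of local operators and powers of $\tx$, provided one factor decays exponentially away from the cut.
The number
\[
S_j=-\TT\log\tfrac12(1+|F_-|)\geq0
\]
is the entanglement min-entropy per unit length of the $j$-th cut.

By \cite{DH71}, the compressions of $F$ to the four quarter-planes have discrete spectrum in $(-\gamma,\gamma)$.
We fix $\mu\in(-\gamma,\gamma)$ outside these four spectra.
A partition of unity adapted to the four corners shows, as in (\ref{below}), that $\|(F_\Lambda-\mu)^{-1}\|=O(1)$ for large $L$.
We put
\[
B=F_\Lambda,\qquad E=\sgn(B-\mu),\qquad n_\Lambda(x)=\tfrac12\tr(1+E)(x,x).
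\]
Thus $n_\Lambda$ is the particle density in the ground state of $H^\flat$ on the open square, with the Fermi level at $-\mu$.

\begin{theorem}\label{asymptotics}
As $L\to\infty$, we have $\log|Z_L|=-(S_1+S_2)L+O(1)$ and
\[
\frac1{2\pi}\arg Z_L\equiv\frac1{L^2}\sum_{x\in\Lambda}x_1x_2\bigl(n_\Lambda(x)-\nu\bigr)+O(L^{-1/2})\pmod1.
\]
\end{theorem}

We prove this by comparing $\det W(F_L)$ with $\det W(B)$, and then $\det W(B)$ with $\det W(E)$.
Each comparison produces the same constant phase
\[
\delta=\frac\pi2\sum_{j=1,2}\TT(\tx D_+),
\]
and the two occurrences cancel.

\subsection{Local approximations}
We call the sides $x_j=L$ of $\Lambda$ \emph{near} and the sides $x_j=1$ \emph{far}.
A near side is modelled by $F_-$ with $\tx=x_j-L$, and a far side by $F_+$ with $\tx=x_j$.
For a side $e$, let $D_e$ be the corresponding translate of $D_\mp$.
The operator $E$ agrees with the sign of the corresponding half-plane operator away from the part of that half-plane outside $\Lambda$.
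Comparing with the closest side at each point, we obtain
\begin{equation}\label{Dsplit}
D:=E-B=\sum_e\chi_\Lambda D_e\chi_\Lambda+D',\qquad \|D'(x,x')\|\leq Ce^{-\kappa(|x-x'|+\dist(x,\,\mathrm{corners}))}.
\end{equation}

For $\tau\in[0,1]$, let $B_\tau=B+\tau D$ and $b=F_-+\tau D_-$.
We have $|b|\geq\gamma$, so Proposition~\ref{bounded} applies to $B_\tau$.
Hence
\[
R=(\cc+iB_\tau\sn)^{-1}\qquad\text{and}\qquad G=\sn R
\]
are local.
Their models on a near side, with $\pi g$ frozen at a constant $\vartheta\in[0,\pi]$, are
\[
R_\vartheta=(\cos\vartheta+ib\sin\vartheta)^{-1},\qquad G_\vartheta=\sin\vartheta\,R_\vartheta .
\]
These operators are local uniformly in $\vartheta$ and $\tau$.
Elementary calculus gives
\begin{equation}\label{elementary}
R_{\pi-\vartheta}=-R_\vartheta^*,\qquad\int_0^\pi R_\vartheta^2\,d\vartheta=G_\pi-G_0=0,\qquad \frac1\pi\int_0^\pi\im G_\vartheta\,d\vartheta=-\frac{\sgn b}{1+|b|}.
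\end{equation}
We state the next lemma for $j=1$, with $G$ extended by zero outside $\Lambda$.
The case $j=2$ is symmetric.

\begin{lemma}\label{freeze}
The following estimates hold uniformly in $\tau$, for a fixed exponent $k$.
\begin{enumerate}
\item $\|G(x,x')\|=O\bigl((1+\dist(x,\mathrm{corners}))/L\bigr)$.
\item For $x,x'\in\Lambda$, we have $G(x,x')=\pi g(x)\delta_{x,x'}+O\bigl((x_1+x_1')^3/L^2\bigr)$.
\item Let $1\leq y\leq L$, $t=y/L$, $\vartheta=\pi t$, $p=(L,y)$ and $\tilde y=x_2-y$. For $x,x'$ in the half-plane $x_1\leq L$, we have
\[
G(x,x')=\Bigl(G_\vartheta+\frac\pi LR_\vartheta(t\tx+\tilde y)R_\vartheta\Bigr)(x,x')+O(r^k\epsilon_y),
\]
where $r=1+|x-p|+|x'-p|$ and $\epsilon_y=L^{-2}+L^{-1}(1+\min(y,L-y))^{-2}$.
\end{enumerate}
\end{lemma}
Note that $\sum_y\epsilon_y=O(1/L)$.
\begin{proof}
Since $G=\sn R$, (1) follows from the corresponding bound on $\sn$.
We have $R-1=-R(\cc-1+iB_\tau\sn)$, so $(R-1)(x,x')=O(x_1'/L)$.
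Together with $g(x)\leq x_1/L$, this gives (2).

For (3), put $n=\min(y,L-y)$, so that $\sin\vartheta\leq\pi n/L$.
If $x$ or $x'$ is outside $\Lambda$, then $r\geq1+n$.
In that case the explicit terms are $O(r/L)=O(r^3\epsilon_y)$, and there is nothing to prove.
On $\HH_\Lambda$, we have the resolvent identities
\begin{align*}
R-R_\vartheta&=R_\vartheta\bigl(\cos\vartheta-\cc+ib\sin\vartheta-iB_\tau\sn\bigr)R,\\
G-G_\vartheta&=R_\vartheta\bigl(\sin(\pi g-\vartheta)+i\sin\vartheta\,(b-B_\tau)\sn\bigr)R.
\end{align*}
On $\Lambda$, we have $|\pi g(x)-\vartheta|\leq\pi|x-p|/L$.
The operators $b$ and $B_\tau$ agree away from a set at distance at least $n$ from $p$, so
\[
\|(b-B_\tau)(x,x')\|=O\bigl(e^{-\kappa|x-x'|}(1+|x-p|)^3(1+n)^{-3}\bigr).
\]
Multiplication by a local operator preserves such polynomial bounds.
The first identity therefore gives $(R-R_\vartheta)(x,x')=O\bigl(r^3(L^{-1}+(1+n)^{-3})\bigr)$.
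In the second identity, the term containing $b-B_\tau$ is $O(r^3\epsilon_y)$.
In the other term, we replace $R$ by $R_\vartheta$ and $\sin(\pi g-\vartheta)$ by $\pi(t\tx+\tilde y)/L$, using
\[
g=t+(t\tx+\tilde y)/L+\tx\tilde y/L^2 .
\]
We then extend the intermediate sum from $\Lambda$ to the half-plane.
Each of these changes costs $O(r^k\epsilon_y)$.
\end{proof}

We also use the following Riemann sum.
If $f$ is a $C^1$ function on $[0,\pi]$ with $f(\pi-\vartheta)=f(\vartheta)$, then
\begin{equation}\label{riemann}
\sum_{y=1}^L\frac{\pi y}{L^2}\,f\Bigl(\frac{\pi y}L\Bigr)=\frac12\int_0^\pi f(\vartheta)\,d\vartheta+O(L^{-1}).
\end{equation}

\subsection{Evaluation of the determinant}
We first cut the seams of the torus.

\begin{proposition}\label{step1}
The ratio $\det W(F_L)/\det W(B)$ has a logarithm with real part $O(1)$ and imaginary part $\delta+O(L^{-1/2})$.
\end{proposition}
\begin{proof}
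We take $\tau=0$ and put $J=F_L-B$.
By Lemma~\ref{seam}, the operator $W(B)^{-1}\rt J\rt$ has norm $O(L^{-1/2})$ and Hilbert--Schmidt norm $O(1)$.
The power series of the logarithm therefore gives
\[
\log\frac{\det W(F_L)}{\det W(B)}=i\Tr(GJ)+\tfrac12\Tr(GJGJ)+O(L^{-1/2}).
\]
Write $J=\sum_{n\neq0}J_n$, where $J_n(x,x')=F(x,x'+Ln)$.
Since $G$ is local on the open square, $\Tr(GJ)$ is exponentially small in $L$.
So is the total contribution to $\Tr(GJGJ)$ of the pairs $(J_n,J_{n'})$ with $n+n'\neq0$ or with some $|n_i|\geq2$.
The terms with $n=(\pm1,\pm1)$ are concentrated at the corners and are $O(1/L)$ by Lemma~\ref{freeze} (1).

It remains to consider the terms $\Tr(GJ_{e_j}GJ_{-e_j})$, where $e_j$ is a unit vector; each occurs twice.
In such a term, the first $G$ is evaluated close to the near side and the second close to the far side.
We split the trace into rows $y$.
In row $y$, Lemma~\ref{freeze} allows us to replace the first $G$ by $G_\vartheta$, with error $O(r^k/L)$, and the second by $\pi t\tx/L$, with error $O(r^k/L^2)$.
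Here distances near the far side are measured across the seam.
Extending the sums beyond the ends of the sides costs $O(\epsilon_y)$.
The powers of $r$ are summable against the exponential decay of $F_o$.
We obtain
\[
\tfrac12\Tr(GJGJ)=\sum_{j=1,2}\sum_{y=1}^L\frac{\pi y}{L^2}\,\TT\bigl(G_{\pi y/L}F_o\tx F_o^*\bigr)+O(L^{-1}).
\]
This is $O(1)$.
The operator $\im G_\vartheta$ is unchanged by $\vartheta\mapsto\pi-\vartheta$.
Let $f(b)=\sgn b/(1+|b|)$.
By (\ref{elementary}), (\ref{riemann}) and (\ref{blocks}), the imaginary part of the $j$-th sum is, up to $O(1/L)$,
\[
-\frac\pi2\TT\bigl(f(F_-)F_o\tx F_o^*\bigr)=\frac\pi2\TT\bigl((1-F_+^2)f(F_+)\tx\bigr)=\frac\pi2\TT(\tx D_+).\qedhere
\]
\end{proof}

We next flatten the spectrum at the edges.

\begin{proposition}\label{step2}
The ratio $\det W(E)/\det W(B)$ has a logarithm with real part $(S_1+S_2)L+O(1)$ and imaginary part $\delta+O(L^{-1})$.
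\end{proposition}
\begin{proof}
We have $\frac d{d\tau}\log\det W(B_\tau)=i\Tr(GD)$, and we insert (\ref{Dsplit}).
By Lemma~\ref{freeze} (1), the term $D'$ contributes $O(1/L)$ to $\Tr(GD)$.
By Lemma~\ref{freeze} (2), a far side contributes
\[
\sum_{y=1}^L\frac{\pi y}{L^2}\TT(\tx D_+)+O(L^{-1})=\frac\pi2\TT(\tx D_+)+O(L^{-1}).
\]
The two far sides together give $\delta+O(1/L)$.

Consider the near side $x_1=L$, and let $Y$ be multiplication by $x_2$.
We split the trace into rows and apply Lemma~\ref{freeze} (3).
With $\vartheta=\pi y/L$, the contribution is
\[
\sum_{y=1}^L\Bigl(\alpha_0(\vartheta)+\frac{\pi y}{L^2}\alpha_1(\vartheta)+\frac\pi L\alpha_2(\vartheta)\Bigr)+O(L^{-1}),
\]
where
\[
\alpha_0=\TT(G_\vartheta D_-),\qquad\alpha_1=\TT(\tx R_\vartheta^2D_-),\qquad\alpha_2=\TT\bigl(R_\vartheta[Y,R_\vartheta D_-]\bigr).
\]
Here we used that $R_\vartheta$ and $D_-$ commute, both being functions of $F_-$.
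Taking adjoints and using $R_{\pi-\vartheta}=-R_\vartheta^*$, we find
\[
\alpha_0(\pi-\vartheta)=-\overline{\alpha_0(\vartheta)},\qquad\alpha_1(\pi-\vartheta)=\overline{\alpha_1(\vartheta)},\qquad\alpha_2(\pi-\vartheta)=-\overline{\alpha_2(\vartheta)}.
\]
The real parts of the terms $\alpha_0$ and $\alpha_2$ thus cancel between the rows $y$ and $L-y$.
The row $y=L$ contributes $O(1/L)$, because $\alpha_0(\pi)=0$.
By (\ref{riemann}) and (\ref{elementary}), the real parts of the terms $\alpha_1$ sum to $O(1/L)$.
Hence $\re\Tr(GD)=\delta+O(1/L)$ for every $\tau$, which gives the imaginary part of the logarithm.

For the real part, only $\alpha_0$ contributes more than $O(1)$.
Since $|b|=|F_-|+\tau(1-|F_-|)$, the last formula in (\ref{elementary}) gives
\[
-\int_0^1\sum_{y=1}^L\im\alpha_0\,d\tau=L\int_0^1\TT\Bigl(\frac{1-|F_-|}{1+|b|}\Bigr)d\tau+O(1)=S_1L+O(1).
\]
The other near side gives $S_2L+O(1)$.
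\end{proof}

After these two steps, the function $g$ has no discontinuity left.

\begin{proposition}\label{step3}
The number $\det W(E)$ has a logarithm with real part $O(1)$ and imaginary part $\pi\Tr(gE)+O(L^{-1})$.
\end{proposition}
\begin{proof}
Let $p=(1+E)/2$, $\phi=2\pi g$ and $U=e^{i\tau\phi}$.
As in (\ref{Z}), $\det W(E)$ is $e^{-i\pi\Tr g}$ times the determinant of $pUp$ on the range of $p$ at $\tau=1$.
The projection $p$ is local.
So $[p,\phi]$ and $[p,U]$ have norm $O(1/L)$ and Hilbert--Schmidt norm $O(1)$, while $[p,U]-i\tau U[p,\phi]$ has Hilbert--Schmidt norm $O(1/L)$.
In particular, $(pUp)^{-1}=pU^*p+O(1/L)$, and
\begin{align*}
\frac d{d\tau}\log\det(pUp)&=i\Tr(p\phi)+i\Tr\bigl((pUp)^{-1}p[p,U](1-p)\phi p\bigr)\\
&=i\Tr(p\phi)-\tau\Tr\bigl(p\phi(1-p)\phi p\bigr)+O(L^{-1}).
\end{align*}
The last trace is real and $O(1)$.
Integrating over $\tau$ gives the claim.
\end{proof}

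\begin{proof}[Proof of Theorem~\ref{asymptotics}]
By Propositions~\ref{step1}--\ref{step3}, a logarithm of $\det W(F_L)$ has real part $-(S_1+S_2)L+O(1)$ and imaginary part $\pi\Tr(gE)+O(L^{-1/2})$.
The theorem now follows from (\ref{Z}).
\end{proof}

We now identify the terms of the phase.
Let $\rho_j(\tx)=\frac12\tr D_\mp(x,x)$ for $\tx\leq0$ and $\tx\geq1$, respectively.
This is the excess density on the two sides of the $j$-th cut.
Let $n_\llcorner(x)$ be the density defined like $n_\Lambda$ on the quarter-plane $x_1,x_2\leq0$.
We define the edge charge, the edge dipole moment and the corner charge by the absolutely convergent sums
\begin{gather*}
\sigma_j=\sum_{\tx\leq0}\rho_j(\tx),\qquad d_j=\sum_{\tx\in\Z}\tx\,\rho_j(\tx),\\
q_\llcorner=\sum_{x_1,x_2\leq0}\bigl(n_\llcorner(x)-\nu-\rho_1(x_1)-\rho_2(x_2)\bigr).
\end{gather*}

\begin{corollary}\label{threeterms}
We have
\[
\frac1{2\pi}\arg Z_L\equiv q_\llcorner+\frac{d_1+d_2}2+\frac{(\sigma_1+\sigma_2)(L+1)}2+O(L^{-1/2})\pmod1.
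\]
If $H$ is invariant under $x\mapsto-x$ combined with a unitary on $\C^N$, then $\sigma_j=d_j=0$, and the quadrupole moment converges to the corner charge $q_\llcorner$ modulo one.
\end{corollary}
\begin{proof}
The sum in Theorem~\ref{asymptotics} is $\frac12\Tr(gD)$, and we insert (\ref{Dsplit}).
Up to $O(1/L)$, the $j$-th near and far sides together give $\sigma_j(L+1)/2+d_j/2$.
The term $D'$ gives $q_\llcorner+O(1/L)$, because $g$ equals $1$ at the vertex of $X$ and is $O(1/L)$ at the other three corners.

With $f$ as in the proof of Proposition~\ref{step1}, the relations (\ref{blocks}) give
\[
\TT(D_-)=\TT\bigl(f(F_-)F_oF_o^*\bigr)=-\TT\bigl(f(F_+)F_o^*F_o\bigr)=-\TT(D_+).
\]
Thus $\sum_{\tx\in\Z}\rho_j(\tx)=0$.
Inversion symmetry implies $\rho_j(\tx)=\rho_j(1-\tx)$, and hence $\sigma_j=d_j=0$.
\end{proof}

\section{Weakly interacting systems}
In this section, $d$ is again arbitrary and translation invariance is not assumed.
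Let $\psi_x$ be the column of the $N$ annihilation operators at $x\in\Lambda$.
We consider
\[
\hat H_\lambda=\sum_{x,x'\in\Lambda}\psi_x^*H_L(x,x')\psi_{x'}-\Tr(H_LP_L)+\lambda V,\qquad V=\sum_{x\in\Lambda}V_x .
\]
Each $V_x$ is self-adjoint, conserves the particle number, has norm at most one, and is supported within a fixed distance from $x$ on the torus.
By De Roeck--Salmhofer \cite{DS19}, for real $\lambda$ in an interval around $0$ that is independent of $L$, the operator $\hat H_\lambda$ has a non-degenerate ground state $\Psi_\lambda$.
We put $Z_L(\lambda)=\langle\Psi_\lambda,\hat Q\Psi_\lambda\rangle$, with $\nu$ as before.

By Theorem~\ref{asymptotics}, $Z_L(0)$ can be exponentially small in $L$.
A perturbation estimate for $\Psi_\lambda$ is therefore not enough to control the phase.
We instead include $\hat Q$ in the propagator.

We use the following form of the fermionic cluster estimate.
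Let $\mathsf C(\xi,\xi')$ be a kernel on $\Lambda\times\{1,\dots,N\}\times[-T,T]$, and denote the last coordinates of $\xi$ and $\xi'$ by $t$ and $t'$.
Let $\langle\cdot\rangle_{\mathsf C}$ be the expectation given by Wick's rule with this covariance.
Suppose the following.
\begin{enumerate}
\item[(a)] $\mathsf C$ is a sum of a bounded number of kernels $1_{t>t'}\langle v_\xi,v'_{\xi'}\rangle$ and $1_{t\leq t'}\langle v_\xi,v'_{\xi'}\rangle$, where $v_\xi$ and $v'_{\xi'}$ are Hilbert space vectors of norm $O(1)$.
\item[(b)] The integral of $|\mathsf C(\xi,\xi')|$ over either variable is $O(1)$, uniformly in the other.
\end{enumerate}
Then the $n$-th Taylor coefficient in $\lambda$ of $\log\langle\exp(-\lambda\int_{-T}^TV(t)\,dt)\rangle_{\mathsf C}$ is at most $TL^d\lambda_0^{-n}$ in modulus.
Here $V$ is written in normal order, and $\lambda_0>0$ depends only on the bounds above and on the range of $V$.
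Indeed, (a) implies a determinant bound by \cite[Theorem~1.3]{PS08}, and the conclusion is the tree estimate of \cite{Le87,SW00,PS08}.

In class AIII, we take $\Pi$ diagonal and let $\mathcal S$ be the anti-unitary operator on the Fock space that maps each $\psi_{x,\alpha}$ to $\Pi_{\alpha\alpha}\psi_{x,\alpha}^*$.
It commutes with $\hat H_0$ and with $\hat Q$.

\begin{theorem}\label{interacting}
Assume that $H^\flat$ satisfies the spectral gap condition.
There is $\lambda_0>0$, independent of $L$, such that $Z_L(\lambda)\neq0$ for large $L$ and all $\lambda\in(-\lambda_0,\lambda_0)$.
For such $L$ and $\lambda$, the following statements hold.
\begin{enumerate}
\item If $H$ is of class AIII and $V$ commutes with $\mathcal S$, then $Z_L(\lambda)/|Z_L(\lambda)|=(-1)^{\I(H^\flat)}$.
\item For a loop $H(\theta)$ as in Theorem~\ref{loop} and a continuous loop $V(\theta)$, the winding number of $Z_L(\lambda,\theta)$ is $\spf\{H^\flat_X(\theta)\}$.
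\end{enumerate}
\end{theorem}
\begin{proof}
We fix a large $L$ and omit the subscript $L$ from $H_L$, $P_L$ and $F_L$.
Since $Z_L(0)\neq0$, we can define the entire function
\[
z_T(\lambda)=\frac{\langle\Omega,e^{-T\hat H_\lambda}\hat Qe^{-T\hat H_\lambda}\Omega\rangle}{\langle\Omega,\hat Q\Omega\rangle}.
\]
Both $\Omega$ and $\hat Q\Omega$ are Slater determinants, so Wick's rule applies to the Dyson series of $z_T$.
Its covariance $\mathsf C(t,t')$ is the normalized expectation of the time-ordered product of $\psi(t)$, $\psi^*(t')$ and $\hat Q$, with $\hat Q$ placed at time zero.

Without $\hat Q$, the covariance would be
\[
\mathsf C_0(t,t')=e^{-|t-t'||H|}\bigl(1_{t>t'}(1-P)-1_{t\leq t'}P\bigr).
\]
As a function of $t$, the kernel $\mathsf C$ satisfies $(\partial_t+H)\mathsf C=\delta(t-t')$ for $t\neq0$.
It satisfies $\mathsf C(+0,t')=Q\,\mathsf C(-0,t')$, because $\psi\hat Q=\hat QQ\psi$.
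Its range lies in that of $1-P$ for $t>\max(0,t')$, and in that of $P$ for $t<\min(0,t')$.
These conditions have the unique solution
\[
\mathsf C(t,t')=\mathsf C_0(t,t')+\mathsf C_0(t,0)\,M\,\mathsf C_0(0,t'),
\]
where
\[
M=\bigl(1+(Q-1)P\bigr)^{-1}(Q-1)=2i\,\rt W(F)^{-1}\rt .
\]
By Proposition~\ref{bounded}, $M$ is uniformly bounded and local on the torus.

The gap of $H$ and the Combes--Thomas estimate show that $\mathsf C_0$ decays exponentially in space and time.
This gives (b).
The kernels $e^{-|t-t'||H|}P$ and $e^{-|t-t'||H|}(1-P)$ are positive definite with diagonal at most one, so they are inner products of vectors of norm at most one.
The second summand of $\mathsf C$ is an inner product of vectors of norms at most $1$ and $\|M\|$.
This gives (a).

Consequently, $f_T=(2T)^{-1}\log z_T$ extends to a holomorphic function on $|\lambda|<\lambda_0$, locally bounded uniformly in $T$, and $z_T=e^{2Tf_T}$ there.
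We decrease $\lambda_0$ so that the result of \cite{DS19} applies.
Let $f$ be a locally uniform limit of $f_T$ along a sequence $T\to\infty$.
For real $\lambda$, let $E_0(\lambda)<E_1(\lambda)$ be the two lowest eigenvalues of $\hat H_\lambda$.
The spectral theorem gives
\begin{equation}\label{spectral}
Z_L(0)\,z_T(\lambda)=|\langle\Omega,\Psi_\lambda\rangle|^2Z_L(\lambda)\,e^{-2TE_0(\lambda)}+O\bigl(e^{-T(E_0(\lambda)+E_1(\lambda))}\bigr).
\end{equation}
The leading coefficient is non-zero on some neighbourhood of $\lambda=0$, possibly depending on $L$.
On this neighbourhood, $\re f=-E_0$.
Both sides are real-analytic on $(-\lambda_0,\lambda_0)$, because $E_0$ is a simple eigenvalue.
So $\re f=-E_0$ on the whole interval.
If $Z_L(\lambda)$ vanished at some point of it, (\ref{spectral}) would give $\re f(\lambda)\leq-\frac12(E_0+E_1)<-E_0$, a contradiction.

In (1), the ground state is invariant under $\mathcal S$ up to a phase, so $Z_L(\lambda)$ is real.
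It is continuous and non-zero in $\lambda$, and its sign is given by Theorem~\ref{main}.
In (2), varying $\lambda$ gives a homotopy of loops in $\C\setminus\{0\}$, and Theorem~\ref{loop} applies.
\end{proof}

\section{Examples and the BBH model}
In this section, we compare $\I(H)$ with $\I(H^\flat)$ for translation-invariant 2-D class AIII Hamiltonians.
Since the Fredholm index is locally constant, the two agree if the spectral gap condition holds along the segment from $H$ to $H^\flat$.

Let $H_1$ and $H_2$ be local, invertible and translation-invariant 1-D class AIII Hamiltonians, with chiral symmetries $\Pi_1$ and $\Pi_2$.
Hayashi showed that the corner invariant of
\[
H=H_1\otimes\Pi_2+1\otimes H_2,\qquad\Pi=\Pi_1\otimes\Pi_2,
\]
is the product $w_1w_2$ of the winding numbers of $H_1$ and $H_2$ \cite[Sect.~4.1]{Ha19}.
Our corner is opposite to his, which changes the sign of both factors and leaves the product unchanged.

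\begin{proposition}\label{product}
For this Hamiltonian, $H^\flat$ satisfies the spectral gap condition, and $\NN_L(H)=w_1w_2$ for large $L$.
\end{proposition}
\begin{proof}
The operators $K_1=H_1\otimes\Pi_2$ and $K_2=1\otimes H_2$ are invertible and anti-commute.
The segment from $H$ to $H^\flat$ consists of the operators $Hp$, where $p=1-\tau+\tau|H|^{-1}$ is positive, invertible and commutes with $K_1$ and $K_2$.
Let $Y=\{x_1\leq L\}$.
Since $K_2$ commutes with $\chi_Y$, we have
\[
(Hp)_YK_2^{-1}=p_Y+(K_1p)_YK_2^{-1}.
\]
The first summand is positive and invertible, and the second is skew-adjoint.
So $(Hp)_Y$ is invertible.
The other half-plane is treated in the same way.
Hence $\I(H^\flat)=\I(H)$, and Theorem~\ref{main} applies.
\end{proof}

The BBH model is of this form, with the off-diagonal entry of $H_j$ equal to $\gamma_j+\lambda_je^{ik}$ and $|\gamma_j|\neq|\lambda_j|$ \cite[Sect.~5]{Ha19}.
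For large $L$, its quadrupole moment is therefore exactly $1/2$ if $|\gamma_j|<|\lambda_j|$ for both $j$, and exactly $0$ otherwise.
The spectral gap condition and the index are stable under small local perturbations.
By Theorems~\ref{main} and \ref{interacting}, these values persist under weak disorder and weak interactions that preserve the chiral symmetry.

In general, the two invariants are unrelated.

\begin{proposition}\label{independent}
For any integers $k$ and $l$, there is a translation-invariant 2-D class AIII Hamiltonian $H$ of finite range such that both $H$ and $H^\flat$ satisfy the spectral gap condition, $\I(H)=k$, and $\NN_L(H)=l$ for large $L$.
\end{proposition}
\begin{proof}
Let $z$ and $w$ be the unit translations in the directions $x_1$ and $x_2$.
We first consider
\[
h=\begin{pmatrix}w&\beta(z)\\ \alpha(z)&w^{-1}\end{pmatrix},
\]
where $\alpha$ and $\beta$ are Laurent polynomials, $\alpha$ has no zeros on $\T$, and $\|\alpha\|_\infty\|\beta\|_\infty<1$.
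We pair the first component on the line $x_2=y-1$ with the second component on the line $x_2=y$, and do the opposite in the target.
Then $h$ becomes a direct sum of the invertible blocks $\left(\begin{smallmatrix}1&\beta\\ \alpha&1\end{smallmatrix}\right)$.
Compression to $x_2\leq L$ leaves such blocks and one copy of $\alpha$.
Compression to $x_1\leq L$ replaces $\alpha$ and $\beta$ by their Toeplitz operators, and the blocks remain invertible.
So the spectral gap condition holds, and the corner invariant is the index of the compression of $\alpha$ to $x_1\leq L$.
This index is $\Wind\alpha$.

Let $h_\epsilon$ be the case $\alpha=\epsilon$, $\beta=z$.
For $0<\epsilon<1$, its corner invariant is $0$.
At $\epsilon=0$, the polar decomposition is
\[
h_0=u\,|h_0|,\qquad u=\frac1{\sqrt5}\begin{pmatrix}2w&z\\-z^{-1}&2w^{-1}\end{pmatrix},\qquad|h_0|=\frac1{\sqrt5}\begin{pmatrix}2&zw^{-1}\\z^{-1}w&3\end{pmatrix}.
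\]
Up to a scalar, $u$ is of the form above with $\alpha=-z^{-1}/2$ and $\beta=z/2$.
So it satisfies the spectral gap condition and has corner invariant $-1$.
By continuity, the same is true of the unitary part of $h_\epsilon$ for small $\epsilon>0$.

Thus the pair $(\I(H),\I(H^\flat))$ equals $(0,-1)$ for $h=h_\epsilon$ and $(-1,-1)$ for $h=u$.
Replacing $h$ by $h^*$ changes both signs.
Direct sums of these four models realize every pair $(k,l)$, and Theorem~\ref{main} completes the proof.
\end{proof}

\begin{remark}
Proposition~\ref{independent} shows that the multipole chiral number does not in general count the corner states of $H$.
Theorem~\ref{signature} provides a replacement.
The integer $\frac12\sign\LL(H)$ is computed from the same periodic sample and the same function $g$, without flattening, and for large $L$ it equals $\I(H)$ whenever $H$ satisfies the spectral gap condition.
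\end{remark}

\end{document}
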